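# Identifying Unobserved Heterogeneous Treatment Effects from Self-Selection, without Rank Invariance

Claude

*Autonomous unpublished manuscript*

**Abstract**

The distribution of individual treatment effects depends on two potential outcomes that are never observed together. Existing tests for unobserved heterogeneity therefore detect every heterogeneous alternative only under rank invariance. This paper shows that self-selection can replace that assumption. In a generalized Roy model with unknown, nonseparable, monotone preferences and an independent taste shock of unknown distribution, a price instrument point identifies the entire joint distribution of nonnegative potential outcomes. The one further condition holds generically, and it is not needed under additive preferences and full support. The classical failure of identification in the normal model turns out to be a boundary case. For testing, much less is required. If those with more to gain are more eager to be treated, an instrument with three values makes both homogeneity and rank invariance equivalent to observable independence restrictions. Two values do not suffice. A Kolmogorov–Smirnov-type test of homogeneity is then valid in finite samples and consistent against every heterogeneous alternative.

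*Keywords:* distribution of treatment effects, generalized Roy model, rank invariance, self-selection, unobserved heterogeneous treatment effects

## 1 Introduction

Whether a treatment affects observationally identical people differently is a central question of program evaluation; see, e.g., Heckman, Smith and Clements (1997) and Heckman and Vytlacil (2005). The question concerns the joint distribution of the potential outcomes $(Y_0,Y_1)$, whereas an instrument reveals only their marginal distributions among compliers. Hsu, Huang and Xu (2018; HHX hereafter) show that homogeneous effects make the outcome, adjusted for a constant effect, independent of the instrument. Their converse needs rank invariance, which fixes the dependence between $Y_0$ and $Y_1$ by assumption. Without it, a treatment can reshuffle individuals arbitrarily and still pass the test.

This paper shows that the dependence can be learned from the way people select into treatment. The main result concerns the generalized Roy model
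$$
D=\mathbf 1\{w(Y_0,Y_1)+\xi\ge Z\}.
$$
Here $Z$ is a price, $w$ is an unknown function that increases in $Y_1$ and decreases in $Y_0$, and $\xi$ is an independent shock with an unknown distribution. For nonnegative outcomes, and under a generic condition, the data determine the joint distribution of $(Y_0,Y_1)$, and also $w$ and the distribution of $\xi$ up to location (Theorem 2). In particular, they determine the variance of individual effects and the share of people harmed. Outcomes may be continuous or discrete. No proxies, repeated measurements or moment conditions are used.

A second result needs neither a price nor an additive shock. Under a monotonicity condition on selection that rank invariance satisfies vacuously, three instrument values make the restriction of HHX equivalent to individual-level homogeneity (Theorem 1).

The closest work is on the Roy model. When choices involve no unobserved shock, selection can identify the joint distribution; see Heckman and Honoré (1990) and, for extended versions, D'Haultfœuille and Maurel (2013) and Lee and Park (2023). When the shock is unrestricted, one identifies only the distribution of each potential outcome jointly with the selection index (Abbring and Heckman, 2007; French and Taber, 2011). Even in the normal switching regression, the correlation between regimes is not identified unless the selection equation is restricted further (Vijverberg, 1993). The literature has therefore turned to bounds (Fan and Park, 2010; Mourifié, Henry and Méango, 2020), to factor models (Carneiro, Hansen and Heckman, 2003), or to discrete heterogeneity (Fox and Gandhi, 2011). To my knowledge, point identification was not known when the preferences, the shock distribution and the outcome distribution are all nonparametric.

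The paper also relates to tests of heterogeneity. Like HHX, Song and Zhao (2026) need a rank condition to pass from distributions to individuals. The restriction tested by Babii and Florens (2017) is only an implication of separability. Li, Mao and Song (2026) test for heterogeneity in marginal treatment effects, which are group averages. Dong and Shen (2018) and Frandsen and Lefgren (2018) test implications that rank invariance shares with the weaker rank similarity condition of Chernozhukov and Hansen (2005). Under the selection condition used here, rank invariance itself can be tested.

The proof of the main result has two steps. Among people with the same value of $w(Y_0,Y_1)$, ranks are automatically invariant, so it suffices to remove the shock. The shock is then recovered by a factorization of Wiener–Hopf type, because $w(Y_0,Y_1)$ is bounded below given $Y_0$ and bounded above given $Y_1$. Several ingredients have precedents. The use of a price follows the special regressor approach (Lewbel, 2000). Conditions on common zeros come from multichannel blind deconvolution (Xu, Liu, Tong and Kailath, 1995). Ratios of characteristic functions go back to Kotlarski (1967), and the exceptional role of normality to Reiersøl (1950). Bayer, Khan and Timmins (2011) exploit a lower bound on outcomes in a Roy model without an idiosyncratic shock.

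Section 2 sets out the model and its testable restrictions. Section 3 identifies the joint distribution, first for nonseparable and then for additive preferences. Section 4 gives the test, and Section 5 discusses extensions. Proofs are in the Appendix.

## 2 Model and Testable Restrictions

Consider the model
$$
Y=DY_1+(1-D)Y_0,\qquad D=\mathbf 1\{V\ge c(Z)\},\qquad (Y_0,Y_1,V)\perp\!\!\!\perp Z. \tag{1}
$$
We observe $(Y,D,Z)$. The latent variable $V$ is the willingness to take the treatment, and $c(Z)$ is its cost. This is the monotone selection model of Imbens and Angrist (1994), in the form given by Vytlacil (2002). Covariates are suppressed, and every identification statement can be read conditionally on them.

Let $F$ be the distribution of $(Y_0,Y_1)$. The hypothesis of homogeneous treatment effects is
$$
\mathcal H_0:\quad Y_1-Y_0=\delta\ \text{ almost surely, for some constant }\delta .
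$$
Rank invariance is the weaker statement that $Y_1=\phi(Y_0)$ for a strictly increasing $\phi$.

For $y=(y_0,y_1)$ and $y'=(y_0',y_1')$, write
$$
y\succ y'\quad\text{if}\quad y_1>y_1'\ \text{ and }\ y_0<y_0' .
$$
Thus $y$ has more to gain than $y'$ on every scale of measurement.

Suppose that $Z$ takes three values $z_0,z_1,z_2$ with positive probability, and that $c(z_0)>c(z_1)>c(z_2)$. They define two complier groups,
$$
\mathcal C_j=\{c(z_j)\le V<c(z_{j-1})\},\qquad j=1,2,
$$
of which the first is the more eager. Let $\pi_j(y)=\mathbf P\big(\mathcal C_j\mid (Y_0,Y_1)=y\big)$.

**Assumption 1 (Self-selection).** On a set of $F$-probability one, $\pi_1$ and $\pi_2$ are positive, and
$$
y\succ y'\quad\Longrightarrow\quad \frac{\pi_1(y)}{\pi_2(y)}>\frac{\pi_1(y')}{\pi_2(y')} .
$$

A complier with more to gain is thus more likely to belong to the eager group. Under rank invariance, no two individuals are ordered by $\succ$, so this part of the assumption is vacuous. Positivity plays the role of the support condition in HHX.

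Assumption 1 also allows arbitrary $F$. Let $V=w(Y_0,Y_1)+\xi$, where $w$ is strictly increasing with respect to $\succ$ and $\xi$ is independent of $(Y_0,Y_1)$. Suppose $\xi$ has a positive, strictly log-concave density $h$, as in probit and logit models. For $v>v'$, the ratio $h(v-t)/h(v'-t)$ strictly increases in $t$. Integrating over the two complier intervals gives Assumption 1.

**Theorem 1.** *Suppose that (1) and Assumption 1 hold. For every nondecreasing function $\phi$,*
$$
Y_1=\phi(Y_0)\ \text{ a.s.}\quad\Longleftrightarrow\quad W_\phi\equiv DY+(1-D)\phi(Y)\perp\!\!\!\perp Z .
$$
*In particular, $\mathcal H_0$ holds if and only if $Y+(1-D)\delta\perp\!\!\!\perp Z$ for some $\delta$.*

Taking $\phi$ strictly increasing shows that rank invariance is also equivalent to an observable restriction.

The third instrument value is needed. Let $\Delta=\pm1$ with equal probability, and let $\Delta$, $N$ and $\xi\sim\mathcal N(0,1)$ be independent. Put
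$$
Y_0=N-\Delta/2,\qquad Y_1=N+\Delta/2,\qquad V=\Delta+\xi,\qquad c(Z)\in\{-1,1\}.
$$
Both values of $\Delta$ are equally likely among compliers, so $Y\perp\!\!\!\perp Z$. Yet half of the population gains from treatment and half loses.

## 3 Identification of the Distribution of Treatment Effects

Theorem 1 tells us whether there is heterogeneity. To learn how much, we use more of the structure of selection.

**Assumption 2 (Generalized Roy model).**

(i) $V=T+\xi$, where $T=w(Y_0,Y_1)$ and $\xi\perp\!\!\!\perp(Y_0,Y_1)$.

(ii) $Y_0,Y_1\ge0$. The Borel function $w:[0,\infty)^2\to\mathbb R$ is nonincreasing in $y_0$ and nondecreasing in $y_1$, and $w(y)>w(y')$ whenever $y\succ y'$.

(iii) The characteristic function of $\xi$ does not vanish on any interval.

Part (i) is the substantive restriction. Costs may depend on the potential outcomes through $w$, but the remaining shock must be independent of them. Part (ii) allows selection on gains in any scale, selection on $Y_0$ alone, and selection on $Y_1$ alone. It requires $w$ to be finite when an outcome is zero. Part (iii) is standard in deconvolution.

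**Assumption 3 (Price variation).** $c(Z)=Z$, and the support of $Z$ is an interval whose interior contains $V$ almost surely.

Since $w$ and $\xi$ are unknown, taking the coefficient on $Z$ to be one is a normalization. It is enough that the cost be known up to an increasing affine transformation. The support condition is the usual one for identifying the marginal distributions in the whole population. Section 5 relaxes it.

A *structure* consists of $F$, $w$ and the distribution of $\xi$. Two structures are *observationally equivalent* if they generate the same distribution of $(Y,D,Z)$. A constant can always be moved from $\xi$ to $w$. Accordingly, two structures are said to *coincide* if, for some real $k$,
$$
\tilde F=F,\qquad \tilde w=w+k\ \ F\text{-a.e.},\qquad \tilde\xi\overset{d}{=}\xi-k .
$$

**Lemma 1.** *Suppose that (1) and Assumptions 2 and 3 hold. Then the distributions of $(Y_0,V)$ and $(Y_1,V)$ are identified. Moreover, for all $a$ and $b$,*
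$$
\mathbf P(Y_0\le a,\,Y_1\le b\mid T)=\min\{\mathbf P(Y_0\le a\mid T),\ \mathbf P(Y_1\le b\mid T)\}\quad\text{a.s.} \tag{2}
$$

The first part is standard. By the second, the Fréchet upper bound is attained conditionally on $T$. The problem is therefore to pass from $(Y_d,V)$ to $(Y_d,T)$ without knowing the distribution of $\xi$.

### 3.1 Case 1: Nonseparable Preferences

Monotonicity gives $w(Y_0,0)\le T\le w(0,Y_1)$. Hence the conditional Laplace transforms in the next assumption exist without any moment condition.

**Assumption 4 (No common zeros).** For every complex $\zeta$ with $\operatorname{Re}\zeta\ge0$, neither $\mathbf E[e^{-\zeta T}\mid Y_0]$ nor $\mathbf E[e^{\zeta T}\mid Y_1]$ is almost surely zero.

Each conditional transform may have many zeros. The assumption excludes only a zero shared by almost all values of the conditioning outcome. It resembles a completeness condition, but it involves only exponential functions.

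One part of the theorem also uses a smoothness condition.

**Assumption 5 (Smoothness).** For almost every $y$, the conditional distribution of $T$ given $Y_0=y$ has a density on $[w(y,0),\infty)$ that is absolutely continuous there, has an integrable derivative, and is positive at the endpoint. The same holds for $-T$ given $Y_1=y$, on $[-w(0,y),\infty)$.

By a change of variables, the following two conditions are sufficient:

- $F$ has a positive $C^1$ density $f$ on the closed quadrant, with $f$ and $\partial f/\partial y_d$ integrable in $y_d$ for each value of the other coordinate.
- $w$ is $C^2$ with bounded first and second derivatives, and its first derivatives are bounded away from zero.

**Theorem 2.** *Let two observationally equivalent structures satisfy (1) and Assumptions 2 and 3. They coincide in each of the following cases:*

*(a) both satisfy Assumption 4;*

*(b) both satisfy Assumption 5, and at least one satisfies Assumption 4.*

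*In particular, they have the same distribution of $(Y_0,Y_1)$, and hence of $Y_1-Y_0$.*

Part (a) places no condition on densities or on the shape of the support. It covers binary and censored outcomes, homogeneous effects and rank invariance. Part (b) shows that Assumption 4 is more than a normalization. A smooth structure that satisfies it is distinguishable from every other smooth structure.

The next result shows that Assumption 4 is weak. For part (c), suppose that $Y_0$ and $Y_1$ are nondegenerate. Choose $b_d<b_d'$ with $\mathbf P(Y_d\le b_d)>0$ and $\mathbf P(Y_d\ge b_d')>0$. Let $\kappa_d:[0,\infty)\to[0,1]$ be smooth, equal to one on $[0,b_d]$ and to zero on $[b_d',\infty)$. For $\theta\in(0,\infty)^2$, define
$$
dF_\theta(y)\ \propto\ \exp\{-\theta_0\,w(y)\kappa_0(y_0)+\theta_1\,w(y)\kappa_1(y_1)\}\,dF(y).
$$
The weight is positive and bounded, and $F_\theta\to F$ in total variation as $\theta\to0$. The tilt preserves the two sufficient conditions for Assumption 5.

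**Proposition 1.** *Suppose that Assumption 2 holds.*

*(a) Rank invariance implies Assumption 4.*

*(b) Suppose that $w$ is continuous at the origin. For $d=0,1$, suppose that $\mathbf P(Y_d\le\varepsilon)>0$ for all $\varepsilon>0$, and that the distribution of $Y_{1-d}$ given $Y_d\le\varepsilon$ converges to a point mass at zero as $\varepsilon\downarrow0$. Then Assumption 4 holds.*

*(c) For every $w$ and every $F$ with nondegenerate marginals, $F_\theta$ satisfies Assumption 4 for Lebesgue-almost every $\theta$.*

Part (b) covers Gaussian copulas with positive correlation and marginals whose supports start at zero, such as jointly lognormal earnings. Part (c) and Theorem 2(b) together give generic identification among smooth structures.

### 3.2 Case 2: Additive Preferences

When preferences are additive, no generic condition is needed.

**Assumption 6 (Additivity).** $w(y)=u_1(y_1)-u_0(y_0)$, with $u_0$ and $u_1$ continuous and nondecreasing. The support of $F$ contains $(y,0)$ for every $y$ in the support of $Y_0$, and $(0,y)$ for every $y$ in the support of $Y_1$.

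The support condition holds if $F$ has support $[0,\infty)^2$ or $[0,1]^2$.

**Theorem 3.** *Two observationally equivalent structures that satisfy (1) and Assumptions 2, 3 and 6 coincide. If $u_0$ and $u_1$ are known, the support condition in Assumption 6 can be dropped.*

For example, let $w=y_1-y_0$. Then $V-Y_1=\xi-Y_0$, so wherever the denominator is nonzero,
$$
\mathbf E\,e^{i(sY_0+tY_1)}
=\frac{\mathbf E\,e^{i\{(s+t)Y_0+tV\}}\ \ \mathbf E\,e^{-itY_0}}{\mathbf E\,e^{it(V-Y_1)}} .
$$
No expectation on the right involves both potential outcomes.

### 3.3 The Role of the Assumptions

Let $N,\epsilon_1,\epsilon_2$ and $\xi_0\sim\mathcal N(0,1)$ be independent. Let $\epsilon_1$ and $\epsilon_2$ have a common distribution with variance $\sigma^2>0$. Consider two structures:

| | $Y_0$ | $Y_1$ | $w(y)$ | shock | $\operatorname{Var}(Y_1-Y_0)$ |
|---|---|---|---|---|---|
| I | $N-\epsilon_1$ | $N+\epsilon_1$ | $(y_1-y_0)/2$ | $\epsilon_2+\xi_0$ | $4\sigma^2$ |
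| II | $N-\epsilon_2$ | $N+\epsilon_1$ | $y_1-y_0$ | $\xi_0$ | $2\sigma^2$ |

In both, $V=\epsilon_1+\epsilon_2+\xi_0$. Exchanging $\epsilon_1$ and $\epsilon_2$ shows that they share the distributions of $(Y_0,V)$ and $(Y_1,V)$. They are therefore observationally equivalent.

First take $N=1$ and $\epsilon_j$ uniform on $[-1,1]$. Both structures satisfy Assumption 2. Structure II violates Assumption 4 at $\zeta=i\pi$, and Structure I violates the support condition in Assumption 6. Thus Assumption 4 cannot be dropped from Theorem 2(a), nor the support condition from Theorem 3.

Next take all variables normal. The conditional transforms then have no zeros, and the only condition of Theorem 2(a) that fails is nonnegativity. This is the classical non-identification of the normal model. Proposition 2 below shows that it disappears as soon as the tails of $T$ are thinner than normal.

## 4 Consistent Tests

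Theorem 1 suggests a test of $\mathcal H_0$ that needs no smoothing. Let $\{(Y_i,D_i,Z_i):i\le n\}$ be a random sample. For numbers $W_1,\dots,W_n$, let $\widehat F(\cdot\mid z)$ be the empirical distribution function of those $W_i$ with $Z_i=z$. Define
$$
K_n(W_1,\dots,W_n)=\sqrt n\,\max_{j=1,2}\ \sup_b\big|\widehat F(b\mid z_j)-\widehat F(b\mid z_{j-1})\big|,
$$
with $K_n=0$ if one of the three cells is empty. The test statistic is
$$
\widehat{\mathcal T}_n=\inf_{\delta\in\mathbb R}K_n\big(Y_1^{\delta},\dots,Y_n^{\delta}\big),
$$
where $Y_i^\delta$ is the $i$th observed outcome plus $(1-D_i)\delta$.

Let $\hat c_n(\alpha)$ be the $(1-\alpha)$-quantile of $K_n(U_1,\dots,U_n)$ given $Z_1,\dots,Z_n$, where the $U_i$ are i.i.d. uniform and independent of the data. Optimizing over the unknown effect is a standard way to obtain finite-sample validity; see, e.g., Ding, Feller and Miratrix (2016).

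**Theorem 4.** *Suppose that (1) holds, and let $\alpha\in(0,1)$.*

*(a) Under $\mathcal H_0$, $\mathbf P\big(\widehat{\mathcal T}_n>\hat c_n(\alpha)\big)\le\alpha$ for every $n$.*

*(b) If Assumption 1 holds and $\mathcal H_0$ fails, then $\mathbf P\big(\widehat{\mathcal T}_n>\hat c_n(\alpha)\big)\to1$.*

Part (a) holds whatever the strength of the instrument. Part (b) includes alternatives under which $Y_0$ and $Y_1$ have the same marginal distribution. The power is not uniform, because choices carry little information when people barely respond to their own outcomes.

## 5 Extensions

The support condition on the price can be exchanged for smoothness of the shock. Suppose that in both structures the distribution function of $\xi$ extends to a bounded analytic function on a strip around the real axis. This holds for normal and logistic shocks, and for any shock with an independent normal component. Then $z\mapsto\mathbf P(Y_d\in B,\,V\ge z)$ is real analytic for every Borel set $B$. Lemma 1, and with it Theorems 2 and 3, therefore hold whenever the support of $Z$ has a finite accumulation point. An arbitrarily short interval of prices is enough.

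The lower bound on outcomes can be exchanged for a tail condition.

**Proposition 2.** *Let two observationally equivalent structures with real-valued outcomes satisfy (1), Assumption 2(i) and Assumption 3. Suppose that in each of them:*

*(i) $w(y)>w(y')$ whenever $y\succ y'$;*

*(ii) $\mathbf E\,e^{\lambda T^2}<\infty$ for every $\lambda>0$;*

*(iii) there is no complex $\zeta$ for which $\mathbf E[e^{-\zeta T}\mid Y_0]$ and $\mathbf E[e^{-\zeta T}\mid Y_1]$ both vanish almost surely.*

*Then the structures coincide.*

The normal example in Section 3.3 shows that "every $\lambda$" cannot be weakened to "some $\lambda$". Replacing $Y_0$ by $-Y_0$ extends the proposition to selection on levels, where $w$ is known to increase in both outcomes.

The results of Section 3 concern identification only. They involve deconvolution, and no estimator or rate of convergence for $F$ is claimed. The case of a completely unknown cost function is also left open.

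## A Appendix: Proofs

### A.1 Proof of Theorem 1

If $Y_1=\phi(Y_0)$, then $W_\phi=Y_1$, which is independent of $Z$.

Conversely, suppose that $W_\phi$ has the same distribution at $z_0$, $z_1$ and $z_2$. Fix $b$ and let
$$
A=\{y:\phi(y_0)\le b<y_1\},\qquad A'=\{y:y_1\le b<\phi(y_0)\}.
$$
Moving the instrument from $z_{j-1}$ to $z_j$ changes $W_\phi$ only on $\mathcal C_j$, where it changes from $\phi(Y_0)$ to $Y_1$. Hence, for $j=1,2$,
$$
0=\mathbf P(\phi(Y_0)\le b,\ \mathcal C_j)-\mathbf P(Y_1\le b,\ \mathcal C_j)=\int_A\pi_j\,dF-\int_{A'}\pi_j\,dF. \tag{3}
$$
It follows that
$$
\int_A\int_{A'}\big[\pi_1(y)\pi_2(y')-\pi_1(y')\pi_2(y)\big]\,dF(y')\,dF(y)=0 .
$$
Because $\phi$ is nondecreasing, $y\succ y'$ for all $y\in A$ and $y'\in A'$. By Assumption 1, the integrand is positive almost everywhere. Thus $F(A)F(A')=0$. Then (3) and $\pi_j>0$ give $F(A)=F(A')=0$. Letting $b$ range over the rationals yields $Y_1=\phi(Y_0)$ almost surely. ∎

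### A.2 Proof of Lemma 1

For every $b$ and almost every $z$,
$$
\begin{aligned}
\mathbf P(Y\le b,\,D=1\mid Z=z)&=\mathbf P(Y_1\le b,\,V\ge z),\\
\mathbf P(Y\le b,\,D=0\mid Z=z)&=\mathbf P(Y_0\le b,\,V<z).
\end{aligned}
$$
The right-hand sides are left-continuous in $z$, so they are determined throughout the interior of the support of $Z$. By Assumption 3, this determines the distributions of $(Y_0,V)$ and $(Y_1,V)$.

For (2), note that every point of $\{y_0\le a,\,y_1>b\}$ dominates every point of $\{y_0>a,\,y_1\le b\}$ in the order $\succ$. A level set of $w$ therefore meets at most one of these two sets. Given $T$, one of them has probability zero, which is (2). ∎

### A.3 Proof of Theorem 2

We use the transforms $P_B$, $Q_B$ and $\chi$ defined in Appendix B. Label the structures so that the one without tildes satisfies Assumption 4.

*Step 1: a common multiplier.* Let $\operatorname{Re}\zeta\ge0$. By Assumption 4, there is a bounded Borel set $B$ with $P_B(\zeta)\ne0$. Define
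$$
R_+(\zeta)=\tilde P_B(\zeta)/P_B(\zeta).
$$
By Lemma 2(a), this does not depend on the choice of $B$, and
$$
\tilde P_B=R_+P_B\quad\text{for every bounded }B. \tag{4}
$$
The same $B$ can be used in a neighborhood of $\zeta$. Hence $R_+$ is continuous on the closed right half-plane and analytic in its interior. In the same way, the $Q_B$ define a function $R_-$ on the closed left half-plane.

On the imaginary axis, (4), its counterpart for $Q_B$, and (6) give
$$
\chi=R_+\tilde\chi=R_-\tilde\chi .
$$
So $R_+=R_-$ wherever $\chi\ne0$. This set is dense by Assumption 2(iii), and by continuity the two functions agree on the whole axis. By Morera's theorem, they are restrictions of one entire function $R$, with $R(0)=1$.

By Lemma 2(b), it remains to show that $R(\zeta)=e^{-k\zeta}$ for a real $k$.

*Step 2: case (a).* Fix a bounded $B$ with $\mathbf P(Y_0\in B)>0$. Each of $P_B$ and $\tilde P_B$ is a real exponential $e^{-a\zeta}$ times a bounded analytic function on the right half-plane. Since $e^{-s\zeta}$ is bounded there for $s\ge0$, $R$ is a quotient of two bounded analytic functions on that half-plane. The $Q_B$ give the same conclusion on the left half-plane.

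We now apply Krein's theorem (Rosenblum and Rovnyak, 1994, Chapter 6): *an entire function that is a quotient of bounded analytic functions on each of two complementary open half-planes is of exponential type.* Thus $R$ is of exponential type.

By (4) and its counterpart, a zero of $R$ would be a common zero of all the $\tilde P_B$ or of all the $\tilde Q_B$. Assumption 4 for the second structure rules this out. By Hadamard's factorization theorem, $R(\zeta)=e^{-k\zeta}$ for some $k$. Since $R$ is positive on the positive real axis, $k$ is real.

*Step 3: case (b).* Let $P_y(\zeta)=\mathbf E[e^{-\zeta T}\mid Y_0=y]$, and define $\tilde P_y$ similarly. The structures share the distribution of $Y_0$. Apply (4) on a countable dense set of $\zeta$ and use continuity. This shows that, for almost every $y$, $\tilde P_y=RP_y$ on the closed right half-plane. Fix such a $y$ at which Assumption 5 holds for both structures.

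Let $g$ be the conditional density of $T$, and let $a=w(y,0)$. Integration by parts gives
$$
\zeta e^{a\zeta}P_y(\zeta)=g(a)+\int_0^\infty e^{-\zeta s}g'(a+s)\,ds .
$$
Approximating $g'$ in $L^1$ by step functions shows that the integral tends to zero as $|\zeta|\to\infty$, uniformly on the closed right half-plane. The same expansion holds for $\tilde P_y$. Conditioning on $Y_1$ gives the analogous expansions on the left half-plane. Hence there are real $k_\pm$ and positive $C_\pm$ such that
$$
R(\zeta)=e^{-k_\pm\zeta}\,(C_\pm+o(1))\qquad\text{as }|\zeta|\to\infty,\ \ \pm\operatorname{Re}\zeta\ge0. \tag{5}
$$
Both expansions apply on the imaginary axis. So $C_+e^{-ik_+t}-C_-e^{-ik_-t}\to0$ as $t\to\infty$, which forces $k_+=k_-\equiv k$. By (5), the entire function $e^{k\zeta}R(\zeta)$ is bounded. By Liouville's theorem, it equals its value at zero, which is one. ∎

### A.4 Proof of Proposition 1

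(a) Under rank invariance, $T$ is a function of $Y_0$ and also a function of $Y_1$. The conditional transforms are then $e^{-\zeta T}$ and $e^{\zeta T}$, which never vanish.

(b) On $\{Y_0\le\varepsilon\}$ with $\varepsilon\le1$, we have $T\ge w(1,0)$, so $e^{-\zeta T}$ is bounded. Conditionally on this event, $T\to w(0,0)$ in probability as $\varepsilon\downarrow0$. Therefore
$$
\mathbf E[e^{-\zeta T}\mid Y_0\le\varepsilon]\to e^{-\zeta w(0,0)}\ne0 .
$$
The argument for $Y_1$ is symmetric.

(c) Let $B=[0,b_0]$, and let $B'\subset[b_0',\infty)$ be bounded with $\mathbf P(Y_0\in B')>0$. Fix $\theta_1$, and compute $P_B$ and $P_{B'}$ under the tilt $(0,\theta_1)$. Neither is identically zero, so each has countably many zeros in the open right half-plane.

Under $F_\theta$, the two transforms are positive multiples of $P_B(\zeta+\theta_0)$ and $P_{B'}(\zeta)$. Suppose that both vanish at some $\zeta$ with $\operatorname{Re}\zeta\ge0$. Then $\zeta'=\zeta+\theta_0$ is one of the countably many interior zeros of $P_B$. There are two possibilities:

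- If $\operatorname{Re}\zeta=0$, then $\theta_0=\operatorname{Re}\zeta'$.
- If $\operatorname{Re}\zeta>0$, then $\theta_0=\zeta'-\zeta$, where $\zeta$ is one of the countably many interior zeros of $P_{B'}$.

So only countably many $\theta_0$ produce a common zero.

The set of $\theta$ that produce a common zero is the projection of a closed set, so it is $\sigma$-compact and hence measurable. By Fubini's theorem it is null. The same argument, with the roles of $\theta_0$ and $\theta_1$ exchanged, applies to the transforms given $Y_1$. ∎

### A.5 Proof of Theorem 3

For bounded $B$ with $\mathbf P(Y_0\in B)>0$, let $m(B)$ be the essential infimum of $T$ on $\{Y_0\in B\}$. Then
$$
m(B)=-\lim_{\zeta\to+\infty}\zeta^{-1}\log P_B(\zeta).
$$
By Lemma 2(a), $\tilde m(B)-m(B)$ does not depend on $B$.

Let $y$ be in the support of $Y_0$, and let $B$ be an open interval around $y$ that shrinks to $y$. Monotonicity, continuity and the support condition give
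$$
m(B)\to u_1(0)-u_0(y),\qquad \tilde m(B)\to\tilde u_1(0)-\tilde u_0(y).
$$
Hence $\tilde u_0-u_0$ is constant on the support of $Y_0$. The $Q_B$ show in the same way that $\tilde u_1-u_1$ is constant on the support of $Y_1$. After moving these constants into $\tilde\xi$, we may assume that $\tilde u_d=u_d$ on the supports. If the utilities are known, the argument starts here.

By Lemma 1, the structures share the distribution of $u_0(Y_0)$. They also share that of
$$
V-u_1(Y_1)=\xi-u_0(Y_0),
$$
whose two terms are independent. Dividing characteristic functions gives $\chi=\tilde\chi$ near the origin. Lemma 2(b) completes the proof. ∎

### A.6 Proof of Theorem 4

(a) At the true $\delta$, the adjusted outcomes $Y_i^\delta$ are the treated potential outcomes. They are i.i.d. and independent of the instruments. We may thus represent them as $G^{-1}(U_i)$, where $G$ is their distribution function. Since $G^{-1}(U_i)\le b$ if and only if $U_i\le G(b)$, we have $\widehat{\mathcal T}_n\le K_n(U_1,\dots,U_n)$.

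(b) The conditional distribution function of the adjusted outcome is
$$
F_\delta(b\mid z)=\mathbf P(Y\le b,\,D=1\mid Z=z)+\mathbf P(Y\le b-\delta,\,D=0\mid Z=z).
$$
Let $\rho(\delta)=\max_j\sup_b|F_\delta(b\mid z_j)-F_\delta(b\mid z_{j-1})|$. Applying the Glivenko–Cantelli theorem to the two terms separately gives $n^{-1/2}\widehat{\mathcal T}_n\to\inf_\delta\rho(\delta)$ almost surely.

Suppose that $\rho(\delta_l)\to0$ along some sequence. If $|\delta_l|\to\infty$ along a subsequence, evaluating at $b=\delta_l/2$ gives $\mathbf P(\mathcal C_1)=0$, contrary to Assumption 1. So $\delta_l\to\delta$ along a subsequence. By weak convergence, $F_\delta(\cdot\mid z_j)$ does not depend on $j$. The proof of Theorem 1 then gives $\mathcal H_0$, a contradiction.

Hence the infimum is positive. Finally, $\hat c_n(\alpha)=O_p(1)$ by the Dvoretzky–Kiefer–Wolfowitz inequality. ∎

### A.7 Proof of Proposition 2

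The proof of Lemma 1 applies without change. For every $\lambda>0$,
$$
\mathbf E\,e^{|\zeta||T|}\le e^{|\zeta|^2/(4\lambda)}\,\mathbf E\,e^{\lambda T^2}.
$$
So $P_B$, $Q_B$ and their counterparts are entire, and the logarithms of their maximum moduli on $|\zeta|=r$ are $o(r^2)$.

By (6), all the ratios $\tilde P_B/P_B$ and $\tilde Q_B/Q_B$ with nontrivial denominators equal $\chi/\tilde\chi$ on a segment of the imaginary axis. They are therefore one meromorphic function $R$. By condition (iii) for the two structures, $R$ has neither poles nor zeros. Thus $R=e^{L}$, with $L$ entire and $L(0)=0$.

As a quotient of the functions above, $R$ has Nevanlinna characteristic $o(r^2)$. Since $R$ is entire, this gives $\max_{|\zeta|=r}\operatorname{Re}L(\zeta)=o(r^2)$. By the Borel–Carathéodory inequality, $L$ is linear. Because $R$ is positive on the real axis, $R(\zeta)=e^{-k\zeta}$ with $k$ real. The argument of Lemma 2(b) now applies. ∎

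## B Technical Lemma

For a bounded Borel set $B$, define
$$
P_B(\zeta)=\mathbf E\big[e^{-\zeta T}\mathbf 1\{Y_0\in B\}\big]\quad(\operatorname{Re}\zeta\ge0),
$$
$$
Q_B(\zeta)=\mathbf E\big[e^{-\zeta T}\mathbf 1\{Y_1\in B\}\big]\quad(\operatorname{Re}\zeta\le0).
$$
Under Assumption 2, $T$ is bounded below on $\{Y_0\in B\}$ and bounded above on $\{Y_1\in B\}$. Each transform is therefore continuous on its closed half-plane and analytic in the interior. By Schwarz reflection, a function with these properties that vanishes on a boundary interval vanishes identically.

On the imaginary axis, let $\chi(\zeta)=\mathbf E\,e^{-\zeta\xi}$. Tildes refer to a second structure. If the two structures are observationally equivalent, then Lemma 1 and the independence of the shock give
$$
P_B\,\chi=\tilde P_B\,\tilde\chi,\qquad Q_B\,\chi=\tilde Q_B\,\tilde\chi\qquad\text{on the imaginary axis.} \tag{6}
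$$

**Lemma 2.** *Let two observationally equivalent structures satisfy (1) and Assumptions 2 and 3.*

*(a) For all bounded Borel sets $B$ and $B'$, we have $P_B\tilde P_{B'}=P_{B'}\tilde P_B$ and $Q_B\tilde Q_{B'}=Q_{B'}\tilde Q_B$ on the respective half-planes.*

*(b) If $\chi(\zeta)=e^{-k\zeta}\tilde\chi(\zeta)$ on the imaginary axis near the origin, for some real $k$, then the structures coincide.*

**Proof.** Near the origin, $\chi$ and $\tilde\chi$ are nonzero. So (6) gives the identities in (a) on a boundary interval, and hence on the whole half-plane.

For (b), the same reasoning gives $\tilde P_B=e^{-k\zeta}P_B$ and $\tilde Q_B=e^{-k\zeta}Q_B$ for every bounded $B$. By uniqueness of Fourier transforms,
$$
(\tilde Y_d,\tilde T)\overset d=(Y_d,\,T+k),\qquad d=0,1 .
$$
Equation (2) then yields $(\tilde Y_0,\tilde Y_1,\tilde T)\overset d=(Y_0,Y_1,T+k)$. Thus $\tilde F=F$, and $\tilde w=w+k$ holds $F$-almost everywhere.

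Finally, fix a bounded $B$ with $\mathbf P(Y_0\in B)>0$. The function $P_B$ is nonzero on a dense subset of the imaginary axis. By (6) and continuity, $\chi=e^{-k\zeta}\tilde\chi$ on the whole axis, so $\tilde\xi\overset d=\xi-k$. ∎
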